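# A short proof of the two-term semiclassical asymptotics for the Robin Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank and Geisinger proved two-term asymptotics for eigenvalue sums of the Laplacian on a $C^1$ domain with a semiclassically scaled Robin condition. We give a short, self-contained proof. An explicit partition of unity replaces their multiscale analysis, and a contour integral removes all case distinctions near the zeros of the Robin coefficient. The outcome is one remainder estimate that contains their three main theorems and shows that one of their hypotheses is unnecessary.

## 1. Introduction

### 1.1. The theorem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded open set with $C^1$ boundary and surface measure $\sigma$. For $h>0$ and a bounded Borel function $b:\partial\Omega\to\mathbb R$, let $H(b)$ be the operator in $L^2(\Omega)$ with quadratic form
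$$
h^2\int_\Omega|\nabla u|^2+h\int_{\partial\Omega}b|u|^2\,d\sigma-\int_\Omega|u|^2,\qquad u\in H^1(\Omega).
$$
It is bounded below and has discrete spectrum. Write $x_\pm=\max(\pm x,0)$, $\kappa=(d+1)/2$ and $L_n=(2\pi)^{-n}\int_{\mathbb R^n}(1-|\xi|^2)_+\,d\xi$. We study
$$
S_h(b)=h^{d-1}\big(\operatorname{Tr}H(b)_- -L_d|\Omega|h^{-d}\big).
$$
Define $\Lambda(0)=L_{d-1}/4$ and, for $c\ne0$,
$$
\Lambda(c)=L_{d-1}\Big(-\frac14+\frac1\pi\int_0^1(1-p^2)^\kappa\frac{c}{c^2+p^2}\,dp+\mathbf 1_{\{c<0\}}(1+c^2)^\kappa\Big).\tag{1}
$$
In the notation of [FG12], $L_d=L_d^{(1)}$, $L_{d-1}=\pi C_d$ and $\Lambda=L_d^{(2)}$. The middle term in the bracket is bounded. It tends to $\pm\frac12$ as $c\to0\pm$ and to $0$ as $c\to\infty$. Hence $\Lambda$ is continuous, and
$$
\Lambda(+\infty)=-\tfrac14L_{d-1},\qquad |\Lambda(c)-L_{d-1}c_-^{d+1}|\le C(1+c_-)^{d-1}.\tag{2}
$$

**Theorem 1.** *Fix $N>0$ and a nondecreasing function $\beta$ with $\beta(0+)=0$. Let $\mathcal B$ be the class of functions on $\partial\Omega$ with $|b|\le N$ and $|b(x)-b(y)|\le\beta(|x-y|)$. The following hold as $h\downarrow0$.*

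*(a) Uniformly in $b\in\mathcal B$,*
$$
\operatorname{Tr}H(b)_-=L_d|\Omega|h^{-d}+h^{-d+1}\int_{\partial\Omega}\Lambda(b)\,d\sigma+o(h^{-d+1}).
$$

*(b) If $\theta(h)\to0$, then $S_h(\theta b)\to\frac14L_{d-1}\sigma(\partial\Omega)$, uniformly over Borel functions with $|b|\le N$.*

*(c) If $\Theta(h)\to+\infty$, then $\Theta^{-d-1}S_h(\Theta b)\to L_{d-1}\int_{\partial\Omega}b_-^{d+1}\,d\sigma$, uniformly in $b\in\mathcal B$.*

*(d) If in addition $\Theta(h)\beta(Mh)\to0$ for every $M>0$, then for $0\le b\in\mathcal B$,*
$$
S_h(\Theta b)\to\tfrac14L_{d-1}\big(\sigma\{b=0\}-\sigma\{b>0\}\big).
$$
*This is uniform over those $b$ with $\sigma\{0<|b|<\lambda\}\le\delta(\lambda)$, for any fixed function $\delta$ with $\delta(0+)=0$.*

Part (a) is the main theorem of Frank and Geisinger [FG12, Theorem 1.1]. They impose the condition involving $\delta$ in (a) as well; we do not need it there. Part (b) is their Theorem 1.2, and parts (c) and (d) are their Theorem 1.3.

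### 1.2. Previous work

For $h$-independent boundary conditions, two-term asymptotics of the counting function are due to Ivrii [Iv], under smoothness and dynamical assumptions. Dirichlet eigenvalue sums were treated by multiscale localization on $C^{1,\alpha}$ domains in [FG11] and on Lipschitz domains in [FL20]. Using Tauberian theorems, Frank and Larson extended this to all Riesz means of positive order and to Neumann conditions [FL25a], and from there to $h$-independent Robin conditions [FL25b].

Those results do not cover the scaling in (a). In that scaling, Baur and Larson [BL] treat all Riesz means of positive order, for cuboids and constant $b>0$. To my knowledge, the original proof is the only earlier proof of (a) for general $C^1$ domains.

### 1.3. What is new

We use two standard properties of bounded $C^1$ domains.

**(G1)** There are $r_0\in(0,1]$ and $\omega:(0,r_0]\to[0,1]$ with $\omega(0+)=0$ such that the following holds for all $z\in\partial\Omega$ and $r\le r_0$. In suitable Cartesian coordinates with origin $z$,
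$$
\Omega\cap B_r(z)=\{x_d>f(x')\}\cap B_r(z),
$$
where $f:\mathbb R^{d-1}\to\mathbb R$ is Lipschitz, $f(0)=0$ and $|\nabla f|\le\omega(r)$.

**(G2)** $|\{x\in\mathbb R^d:\operatorname{dist}(x,\partial\Omega)<t\}|\le Ct$ for $0<t\le1$.

Throughout, $C$ denotes constants depending only on $\Omega$. All parts of Theorem 1 follow from one estimate.

**Theorem 2.** *For every bounded Borel function $b$ and all $0<h\le r\le r_0$,*
$$
\Big|S_h(b)-\int_{\partial\Omega}\Lambda(b)\,d\sigma\Big|\le CK^{d+1}\Big(\frac hr+\frac rh\,\omega(r)\Big)+\int_{\partial\Omega}\operatorname{osc}_r\,d\sigma,\tag{3}
$$
*where $K=1+\sup b_-$ and*
$$
\operatorname{osc}_r(x)=\sup\{|\Lambda(b(y))-\Lambda(b(x))|:\ y\in\partial\Omega,\ |y-x|<r\}.
$$

(The function $\operatorname{osc}_r$ is Borel, because suprema and infima over open balls are semicontinuous in the centre.)

Like [FG12], we localize, flatten the boundary and compare with a half-space. Three changes remove most of the work.

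1. **One length scale.** We separate bulk from boundary using $\tanh$ and $1/\cosh$ of the rescaled distance to the boundary. The localization error is then bounded by a multiple of the squared boundary weight, so the bulk can be treated in one piece. This replaces the multiscale construction in [FG12, §5].

2. **One half-space estimate.** In [FG12] the continuous spectrum and the surface state are estimated separately, and each gives an error of size $1/|b|$. This leads to three local estimates, a decomposition of the boundary according to the size of $b$, and two geometric lemmas [FG12, §§2–3 and Appendix A]. We write the two contributions as a single contour integral, which is regular at $b=0$.

3. **No auxiliary trace bounds.** With a suitable normalization of the form, the errors from localizing and flattening amount to a small change of $h$ and an overall factor close to $1$.

Apart from basic operator and Sobolev space theory, the only inputs are (G1), (G2) and the classical eigenfunction expansion of $-d^2/dt^2$ on a half-line, stated in Section 3.

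## 2. Localized energies

Let $U$ be $\Omega$, $\mathbb R^d$ or $\mathbb R^d_+=\{x_d>0\}$. For $k>0$ put
$$
Q^U_{k,b}[u]=k^{-1}\int_U|\nabla u|^2-k\int_U|u|^2+\int_{\partial U}b|u|^2\,d\sigma,\qquad u\in H^1(U).
$$
Thus $Q^\Omega_{1/h,b}$ is the form of $h^{-1}H(b)$. We write $Q^+_{k,b}$ when $U=\mathbb R^d_+$.

A *weight* is a bounded real Lipschitz function $w$ on $\overline U$. For $Q=Q^U_{k,b}$, the product rule gives the identity behind the IMS localization formula [CFKS, Theorem 3.2]:
$$
Q[wu]=\operatorname{Re}Q[w^2u,u]+k^{-1}\big\||\nabla w|u\big\|^2.\tag{4}
$$
Call a finite family $(u_j)$ in $H^1(U)$ *$w$-admissible* if
$$
\sum_j|\langle u_j,v\rangle|^2\le\|wv\|^2\qquad\text{for all }v\in L^2(U).
$$
Such functions vanish outside $\operatorname{supp}w$. Define
$$
E(Q,w)=\sup\Big\{-\sum_jQ[u_j]:\ (u_j)\text{ is $w$-admissible}\Big\}.
$$
The following lemma is the classical argument of Berezin [Be], Li and Yau [LY] and Kröger [Kr].

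**Lemma 3.** *Let $A$ be the operator of $Q=Q^U_{k,b}$ and let $P=\mathbf 1_{(-\infty,0)}(A)$. If $wP$ and $|\nabla w|P$ are Hilbert–Schmidt, then*
$$
0\le\operatorname{Tr}(wA_-w)-E(Q,w)\le k^{-1}\operatorname{Tr}\big(|\nabla w|P|\nabla w|\big).
$$

*Proof.* Since $A$ is bounded below, $A_-$ is bounded and $\operatorname{ran}P\subset\operatorname{dom}A$. If $(u_j)$ is $w$-admissible and $(e_n)$ is an orthonormal basis of $L^2(U)$, then
$$
-\sum_jQ[u_j]\le\sum_j\|A_-^{1/2}u_j\|^2=\sum_{n,j}|\langle u_j,A_-^{1/2}e_n\rangle|^2\le\sum_n\|wA_-^{1/2}e_n\|^2=\operatorname{Tr}(wA_-w).
$$
Conversely, let $(v_j)$ be an orthonormal basis of $\operatorname{ran}P$. By Bessel's inequality, every finite subfamily of $(wv_j)$ is $w$-admissible. By (4),
$$
-Q[wv_j]=\operatorname{Re}\langle wv_j,wA_-v_j\rangle-k^{-1}\big\||\nabla w|v_j\big\|^2.
$$
Sum over $j$ and use $\operatorname{Tr}\big((wP)^*wA_-\big)=\operatorname{Tr}(wA_-w)$. ∎

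Taking $U=\Omega$ and $w=1$ gives
$$
E(Q^\Omega_{1/h,b},1)=h^{-1}\operatorname{Tr}H(b)_-.\tag{5}
$$
If $w$ has compact support in $\Omega$, extension by zero identifies the $w$-admissible families on $\Omega$ with those on $\mathbb R^d$. On $\mathbb R^d$, the Fourier transform gives $A_-(x,x)=L_dk^{d+1}$ and $P(x,x)=Ck^d$. For such $w$, therefore,
$$
\Big|E(Q^\Omega_{k,b},w)-L_dk^{d+1}\int_\Omega w^2\Big|\le Ck^{d-1}\int_\Omega|\nabla w|^2.\tag{6}
$$

## 3. The half-space

**Lemma 4.** *Let $k,r>0$ and $K\ge1$, and let $c\ge-K$ be a constant. Let $w$ be a weight on $\mathbb R^d_+$ supported in $\{|x|\le2r\}$, with $|w|\le1$ and $|\nabla w|\le C/r$. Then*
$$
\Big|E(Q^+_{k,c},w)-L_dk^{d+1}\int_{\mathbb R^d_+}w^2-\Lambda(c)k^d\int_{\mathbb R^{d-1}}w(x',0)^2dx'\Big|\le CK^{d+1}k^{d-1}r^{d-2}.
$$

*Proof.* The unitary dilation $x\mapsto kx$ turns $Q^+_{k,c}$ into $kQ^+_{1,c}$ and $r$ into $kr$. So we may assume $k=1$.

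*The kernel on the diagonal.* Consider $-d^2/dt^2$ on $(0,\infty)$ with $u'(0)=cu(0)$. By [Ti, §4.1], it is diagonalized by the generalized eigenfunctions
$$
\psi_p(t)=\sqrt{\frac2\pi}\;\frac{p\cos pt+c\sin pt}{\sqrt{p^2+c^2}},\qquad p>0,
$$
with eigenvalue $p^2$ and measure $dp$, together with, if $c<0$, the normalized eigenfunction $\sqrt{2c_-}\,e^{-c_-t}$ with eigenvalue $-c^2$. Note that
$$
\psi_p(t)^2=\frac1\pi\Big(1+\operatorname{Re}\frac{p-ic}{p+ic}e^{2ipt}\Big).
$$
Take the Fourier transform in $x'$ and put $t=x_d$. For $F(A)=P$ or $F(A)=A_-$ we obtain
$$
F(A)(x,x)=\int_{\mathbb R^{d-1}}\Big[\int_0^\infty F(|\xi|^2+p^2-1)\psi_p(t)^2dp+F(|\xi|^2-c^2-1)\,2c_-e^{-2c_-t}\Big]\frac{d\xi}{(2\pi)^{d-1}}.
$$
In particular $P(x,x)\le CK^d$, so Lemma 3 gives
$$
\Big|E(Q^+_{1,c},w)-\int_{\mathbb R^d_+}w(x)^2A_-(x,x)\,dx\Big|\le CK^dr^{d-2}.\tag{7}
$$
Since $(2\pi)^{1-d}\int_{\mathbb R^{d-1}}(\mu-|\xi|^2)_+d\xi=L_{d-1}\mu_+^\kappa$, we also have $A_-(x,x)=L_d+L_{d-1}\,g(x_d)$, where
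$$
g(t)=\frac1{2\pi}\int_{-1}^1(1-p^2)^\kappa\,\frac{p-ic}{p+ic}\,e^{2ipt}\,dp+2c_-(1+c^2)^\kappa e^{-2c_-t}.
$$

*Moving the contour.* We use the familiar fact from scattering theory that a bound state is a pole of the reflection coefficient. Let $\Gamma$ be the polygonal path $-1\to2iK\to1$. The principal branch of $(1-p^2)^\kappa$ is holomorphic in the upper half-plane and continuous up to $[-1,1]$. The integrand has a pole between $[-1,1]$ and $\Gamma$ exactly when $c<0$. It lies at $ic_-$ and has residue $2ic_-(1+c^2)^\kappa e^{-2c_-t}$. The residue theorem therefore gives, for every $c\ge-K$,
$$
g(t)=\frac1{2\pi}\int_\Gamma(1-p^2)^\kappa\,\frac{p-ic}{p+ic}\,e^{2ipt}\,dp.\tag{8}
$$

Parametrize the two segments by $p=\pm(1-s)+2iKs$, $0\le s\le1$. Then $|1-p^2|\le9K^2s$ and $|dp|\le3K\,ds$. Also $|p+ic|\ge\frac13$: use the real part if $s\le\frac23$ and the imaginary part otherwise. So $\big|\frac{p-ic}{p+ic}\big|\le1+6K$ if $c<0$, while this modulus is at most $1$ if $c\ge0$. Hence
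$$
|g(t)|\le CK^{d+3}\int_0^1s^\kappa e^{-4Kst}\,ds.
$$
Because $\kappa\ge\frac32$, it follows that
$$
\int_0^\infty t\,|g(t)|\,dt\le CK^{d+1}\int_0^1s^{\kappa-2}\,ds\le CK^{d+1}.\tag{9}
$$

*The constant.* The same bounds allow us to integrate (8) over $t$ by Fubini's theorem. Since $\int_0^\infty e^{2ipt}dt=\frac i{2p}$ and $\frac{p-ic}{2p(p+ic)}=\frac1{p+ic}-\frac1{2p}$,
$$
\int_0^\infty g\,dt=J(c)-\tfrac12J(0),\qquad J(c):=\frac i{2\pi}\int_\Gamma\frac{(1-p^2)^\kappa}{p+ic}\,dp.\tag{10}
$$
For $c\ne0$, moving $\Gamma$ back to $[-1,1]$ gives
$$
J(c)=\frac1\pi\int_0^1(1-p^2)^\kappa\frac{c}{c^2+p^2}\,dp+\mathbf 1_{\{c<0\}}(1+c^2)^\kappa.
$$
By its definition $J$ is continuous, so $J(0)=J(0+)=\frac12$. Comparing with (1), we get $L_{d-1}\int_0^\infty g\,dt=\Lambda(c)$.

Finally, $|w(x',t)^2-w(x',0)^2|\le Ct/r$, and this difference vanishes for $|x'|>2r$. By (9),
$$
\Big|L_{d-1}\int_{\mathbb R^d_+}w(x)^2g(x_d)\,dx-\Lambda(c)\int_{\mathbb R^{d-1}}w(x',0)^2dx'\Big|\le CK^{d+1}r^{d-2}.
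$$
Together with (7), this proves the lemma. ∎

## 4. Proof of Theorem 2

Put $k=1/h$ and $\varepsilon=h/r\le1$. Abbreviate $Q_m=Q^\Omega_{m,b}$ and $E_m(w)=E(Q_m,w)$, and let
$$
W(w)=L_dk^{d+1}\int_\Omega w^2+k^d\int_{\partial\Omega}\Lambda(b)\,w^2\,d\sigma .
$$
By (5), the left side of (3) equals $k^{-d}|E_k(1)-W(1)|$.

### Step 1. Localization

On $\overline\Omega$ define
$$
\tau(x)=\Big(\frac{\operatorname{dist}(x,\partial\Omega)}r-1\Big)_+,\qquad\phi=\tanh\tau,\qquad\chi=\frac1{\cosh\tau}.
$$
Then $\phi$ has compact support in $\Omega$, and
$$
\phi^2+\chi^2=1,\qquad|\nabla\phi|^2+|\nabla\chi|^2=|\nabla\tau|^2\chi^2\le r^{-2}\chi^2.
$$
The layer $\{x\in\Omega:(j-1)r\le\operatorname{dist}(x,\partial\Omega)<jr\}$ has volume at most $Cjr$ by (G2), and $\chi\le2e^{2-j}$ on it. Summing over $j\ge1$ gives
$$
\int_\Omega\chi^2\le Cr.\tag{11}
$$

Fix a real $\eta\in C_c^\infty(\mathbb R^d)$ with $\sum_{n\in\mathbb Z^d}\eta(x-n)^2=1$, and a number $D>\operatorname{diam}\operatorname{supp}\eta$. Put $\eta_n(x)=\eta(Dx/r-n)$, so that $\operatorname{supp}\eta_n$ has diameter less than $r$. Let $w_n=\chi\eta_n$ on $\overline\Omega$; only finitely many of these are nonzero. Then $\phi^2+\sum_nw_n^2=1$. Since $\sum_n\eta_n\nabla\eta_n=0$,
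$$
|\nabla\phi|^2+\sum_n|\nabla w_n|^2=\chi^2\Big(|\nabla\tau|^2+\sum_n|\nabla\eta_n|^2\Big)\le C_0r^{-2}\chi^2=C_0r^{-2}\sum_nw_n^2.\tag{12}
$$
The important point is that $\phi^2$ does not appear on the right.

Let $k'=k+C_0k^{-1}r^{-2}=(1+C_0\varepsilon^2)k$. Summing (4) over the weights $\phi$ and $w_n$ and using (12) gives
$$
Q_k[u]\ge Q_k[\phi u]+\sum_n\Big(Q_k[w_nu]-(k'-k)\|w_nu\|^2\Big)\ge Q_k[\phi u]+\sum_nQ_{k'}[w_nu].
$$
If $(u_j)$ is $1$-admissible, then $(wu_j)$ is $w$-admissible for every weight $w$. In the other direction, joining admissible families for $\phi$ and for all the $w_n$ produces a $1$-admissible family. Therefore
$$
E_k(\phi)+\sum_nE_k(w_n)\ \le\ E_k(1)\ \le\ E_k(\phi)+\sum_nE_{k'}(w_n).\tag{13}
$$
Since $W(1)=W(\phi)+\sum_nW(w_n)$, it remains to compare each term in (13) with the corresponding $W$. Let $m\in\{k,k'\}$. Call $n$ a *boundary index* if $\operatorname{supp}\eta_n$ meets $\partial\Omega$, and an *interior index* otherwise.

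### Step 2. Interior terms

Estimate (6) applies to $\phi$ and to $w_n$ for interior $n$. Moreover, $0\le m^{d+1}-k^{d+1}\le Ck^{d-1}r^{-2}$. By (12) and (11),
$$
|E_k(\phi)-W(\phi)|+\sum_{n\text{ interior}}|E_m(w_n)-W(w_n)|\le Ck^{d-1}r^{-2}\int_\Omega\chi^2\le C\varepsilon k^d.\tag{14}
$$

### Step 3. Boundary terms

Let $n$ be a boundary index. Put $\Sigma=\partial\Omega\cap\operatorname{supp}\eta_n$ and pick $z\in\Sigma$. Then $\operatorname{supp}\eta_n\subset B_r(z)$. As $\chi=1$ on $\overline\Omega\cap B_r(z)$, the weight $w:=w_n$ equals $\eta_n$. Set
$$
c_1=\inf_\Sigma b,\qquad c_2=\sup_\Sigma b,\qquad a=1+\omega(r).
$$
With $f$ from (G1), change variables to $y=(x',x_d-f(x'))$ and write $\tilde u(y)=u(x)$. This map is bi-Lipschitz and preserves volume. It therefore identifies the $w$-admissible families on $\Omega$ with the $\tilde w$-admissible families on $\mathbb R^d_+$. The weight $\tilde w$ satisfies the hypotheses of Lemma 4. Moreover,
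$$
a^{-1}|\nabla\tilde u|\le|\nabla u|\le a|\nabla\tilde u|,\qquad dy'\le d\sigma\le a\,dy'.
$$
Hence there are $a_1,a_2\in\{1,a\}$, depending only on the signs of $c_1,c_2$, such that for $u\in H^1(\Omega)$ vanishing outside $\operatorname{supp}w$,
$$
a_1c_1\int|\tilde u(y',0)|^2dy'\le\int_{\partial\Omega}b|u|^2d\sigma\le a_2c_2\int|\tilde u(y',0)|^2dy'.
$$
Comparing the three terms of the forms one by one, we find
$$
a_1Q^+_{a^3m,\,c_1}[\tilde u]\le Q_m[u]\le a_2Q^+_{a^{-3}m,\,c_2}[\tilde u].
$$
Consequently,
$$
a_2E\big(Q^+_{a^{-3}m,\,c_2},\tilde w\big)\le E_m(w)\le a_1E\big(Q^+_{a^3m,\,c_1},\tilde w\big).\tag{15}
$$

Apply Lemma 4 to the two outer terms, and put $V=K^{d+1}k^{d+1}r^d$. The error in the lemma is $O(\varepsilon^2V)$. Its two main terms are $O(V)$, because $|\Lambda(c_i)|\le CK^{d+1}$ and $kr\ge1$. In these main terms, replace $a_i$ by $1$, $a^{\pm3}m$ by $k$, and $dy'$ by $d\sigma$. This changes each of them by a factor $1+O(\varepsilon^2+\omega(r))$. So the outer terms in (15) equal
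$$
L_dk^{d+1}\int_\Omega w^2+\Lambda(c_i)\,k^d\int_{\partial\Omega}w^2d\sigma+O\big((\varepsilon^2+\omega(r))V\big),\qquad i=2,1.
$$
Since $\Lambda$ is continuous and $\operatorname{diam}\Sigma<r$, we have $|\Lambda(c_i)-\Lambda(b(x))|\le\operatorname{osc}_r(x)$ for $x\in\Sigma$. Thus
$$
|E_m(w_n)-W(w_n)|\le C(\varepsilon^2+\omega(r))V+k^d\int_{\partial\Omega}\operatorname{osc}_r\,w_n^2\,d\sigma.
$$
We have $\int\eta_n^2=(r/D)^d$ and $\sum_n\eta_n^2=1$, so by (G2) there are at most $Cr^{1-d}$ boundary indices. As $r^{1-d}V=K^{d+1}k^d/\varepsilon$,
$$
\sum_{n\text{ boundary}}|E_m(w_n)-W(w_n)|\le CK^{d+1}\Big(\varepsilon+\frac{\omega(r)}\varepsilon\Big)k^d+k^d\int_{\partial\Omega}\operatorname{osc}_r\,d\sigma.\tag{16}
$$
Inserting (14) and (16) into (13) proves (3). ∎

## 5. Proof of Theorem 1

Apply (3) with $r=Mh$, where $M\ge1$. Let first $h\to0$ and then $M\to\infty$. In this limit
$$
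\frac hr+\frac rh\,\omega(r)=\frac1M+M\omega(Mh)\to0 .
$$
It remains to examine $K$, $\operatorname{osc}_{Mh}$ and the main term for the coefficient in question.

(a) Here $K\le1+N$. Since $\Lambda$ is uniformly continuous on $[-N,N]$ and $\beta(Mh)\to0$, we have $\operatorname{osc}_{Mh}\to0$ uniformly in $x$ and in $b\in\mathcal B$.

(b) Here $K$ is bounded, and $\Lambda(\theta b)\to\Lambda(0)=\frac14L_{d-1}$ uniformly. Hence also $\operatorname{osc}_{Mh}\to0$ uniformly.

(c) Here $K\le1+\Theta N$. By (2), $\Theta^{-d-1}\Lambda(\Theta b)=L_{d-1}b_-^{d+1}+O(\Theta^{-2})$ uniformly. Hence $\Theta^{-d-1}\operatorname{osc}_{Mh}=O(\beta(Mh)+\Theta^{-2})\to0$. Now divide (3) by $\Theta^{d+1}$.

(d) Here $K=1$. By (2), $\Lambda$ is bounded and uniformly continuous on $[0,\infty)$. Since $\Theta\beta(Mh)\to0$, we get $\operatorname{osc}_{Mh}\to0$ uniformly. For any $\lambda>0$, the integral $\int\Lambda(\Theta b)\,d\sigma$ differs from the claimed limit by at most
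$$
C\,\sigma\{0<b<\lambda\}+C\sup_{c\ge\Theta\lambda}|\Lambda(c)-\Lambda(+\infty)|.
$$
Let $h\to0$ and then $\lambda\to0$. ∎

## 6. Two further consequences

This section is not needed for Theorem 1.

**A rate.** By (10), $\Lambda$ is real analytic on $\mathbb R$. Suppose that $\partial\Omega\in C^{1,\alpha}$ with $0<\alpha\le1$, so that we may take $\omega(r)=Cr^\alpha$, and that $b\in C^{0,\alpha/2}$. Then (3) with $r=h^{2/(2+\alpha)}$ gives
$$
S_h(b)=\int_{\partial\Omega}\Lambda(b)\,d\sigma+O\big(h^{\alpha/(2+\alpha)}\big).
$$
This is the rate obtained for the Dirichlet problem in [FG11].

**Faster growing coefficients.** After their Theorem 1.3, Frank and Geisinger ask whether (d) holds without the restriction on the growth of $\Theta$. Fix a continuous $b\ge0$.

*It does if the relative boundary of $\{b=0\}$ in $\partial\Omega$ has measure zero.* Indeed, let $\Theta(h)\to\infty$ arbitrarily. The function $\operatorname{osc}_{Mh}$ for the coefficient $\Theta b$ is uniformly bounded. It tends to $0$ at each point where $b>0$, by (2), and at each interior point of $\{b=0\}$. So its integral tends to $0$, and the proof of (d) applies.

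*In general it does not.* Let $\Omega$ be the unit disc. For $n\ge2$, let $G_n\subset\partial\Omega$ consist of $4^n$ equal, equally spaced open arcs of total length $2\pi\,2^{-n}$. Put $G=\bigcup_nG_n$ and $b=\operatorname{dist}(\cdot,\partial\Omega\setminus G)$. Then $\sigma\{b=0\}\ge\pi$, so the limit predicted by (d) is nonnegative.

The function $\mu_n=2^n\mathbf 1_{G_n}-1$ has only Fourier modes of order at least $4^n$, and $\|\mu_n\|_{L^2}^2\le C2^n$. Hence $\|\mu_n\|^2_{H^{-1/2}}\le C2^{-n}$. If the trace of $u\in H^1(\Omega)$ vanishes on $G$, then $|u|\in H^{1/2}(\partial\Omega)$ gives
$$
\int_{\partial\Omega}|u|\,d\sigma=-\int_{\partial\Omega}|u|\,\mu_n\,d\sigma\to0,
$$
so $u\in H_0^1(\Omega)$.

For fixed $h$, the forms of $H(\Theta b)$ and of $H(\Theta)$ therefore both increase to the Dirichlet form as $\Theta\to\infty$. By monotone convergence of forms [Si] and compactness of the resolvents, their eigenvalues converge to the Dirichlet eigenvalues. Choose $\Theta(h)\ge1/h$ so large that $|S_h(\Theta b)-S_h(\Theta)|\le h$. The preceding positive result, applied to the constant function $1$, then gives $S_h(\Theta b)\to-\frac14L_1\sigma(\partial\Omega)<0$.
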